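\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\qmq}[1]{\quad\mbox{#1}\quad}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
  \footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand*{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
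\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{\Large A short proof of the Berry--Esseen bound\\ for proximity region graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proximity region graph joins two points $x,y$ of a point process in $\RR^d$ whenever a prescribed set $S(x,y)$ is vacant. For Poisson and binomial input of size $t$, Goldstein, Johnson and Lachi\`eze-Rey showed that, given a variance lower bound, standardized edge functionals of these graphs lie within $O(t^{-1/2})$ of the normal in the Kolmogorov and Wasserstein distances. We give a short proof that handles both inputs and both distances at once. It dominates the second differences of the functional by one symmetric random matrix and estimates the fourth moments of the row sums. The only results quoted are the Efron--Stein inequality and the standard bounds on the solution of Stein's equation.
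\end{abstract}

\blfootnote{MSC 2020 subject classifications: 60D05, 60F05}
\blfootnote{Key words and phrases: Forbidden region graph, Berry--Esseen bounds, Stein's method, Efron--Stein inequality}

\section{Introduction}

Two familiar ways to build a network on a finite set $\mu\subseteq\RR^d$ are the Gabriel graph and the relative neighborhood graph, see \cite{AlSh10}. Each joins $x$ to $y$ when no third point lies between them, and they differ in the meaning of `between'. Write $B(x,r)$ for the closed ball with center $x$ and radius $r$, and $B^o(x,r)$ for the open one. The set that must be vacant is
\begin{align}\label{eq:gabriel}
S(x,y)=B^o\bigl((x+y)/2,\norm{x-y}/2\bigr)
\end{align}
for the first graph, and
\begin{align}\label{eq:rng}
S(x,y)=B^o(x,\norm{x-y})\cap B^o(y,\norm{x-y})
\end{align}
for the second.

Following Devroye \cite{Dev88}, one may prescribe any `forbidden region' $S(x,y)$ and join distinct $x,y\in\mu$ when $\mu\cap S(x,y)=\emptyset$. Given a symmetric weight $\psi\colon\RR^d\times\RR^d\to\RR$, the total edge weight of this graph is
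\begin{align}\label{eq:L}
L(\mu)=\sum_{\{x,y\}\subseteq\mu,\,x\neq y}\psi(x,y)\,\1\bigl(\mu\cap S(x,y)=\emptyset\bigr).
\end{align}
The weight $\psi=1$ counts the edges, and $\psi(x,y)=\norm{x-y}$ adds up their lengths.

For a random variable $F$ with finite positive variance put $\widetilde F=(F-\E F)/\sqrt{\var F}$, and let $N$ be a standard Gaussian. We measure the error of normal approximation by
\[
d(\widetilde F,N)=\sup_h\bigl|\E h(\widetilde F)-\E h(N)\bigr|,
\]
where $h$ runs over the indicators of half-lines $(-\infty,z]$ for the Kolmogorov distance, and over the $1$-Lipschitz functions for the Wasserstein distance. Every statement below holds for both.

Our purpose is to give a simple proof of the main theorem of Goldstein, Johnson and Lachi\`eze-Rey \cite[Theorem~2]{GJL}, which is contained in Theorem~\ref{thm:main} below. For the two graphs above, Theorem~\ref{thm:main} reads as follows.

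\begin{corollary}\label{cor:examples}
Let $\eta_t$ consist of $t$ independent uniform points in $B(0,1)$, or of a Poisson number of such points with mean $t$. Let $F_t=L(\eta_t)$, with $S$ given by \eqref{eq:gabriel} or \eqref{eq:rng} and $\psi(x,y)=\norm{x-y}^\alpha$, $\alpha\ge0$. Then, for some $C$ depending only on $d$ and $\alpha$,
\[
d(\widetilde F_t,N)\le\frac{C\,t^{1/2-2\alpha/d}}{\var F_t}\qmq{whenever $t\ge1$ and $\var F_t>0$.}
\]
\end{corollary}

A variance lower bound of order $t^{1-2\alpha/d}$ turns this into the rate $t^{-1/2}$. Such a bound is a hypothesis of the main theorem of \cite{GJL}. Sufficient conditions for it are the subject of a separate result \cite[Theorem~4]{GJL}, which we neither use nor reprove.

Central limit theorems for graphs of this kind were obtained by Penrose and Yukich \cite{PenYuk01} through stabilization. The rate in \cite{GJL} comes from two general normal approximation theorems: the Malliavin--Stein bound of Last, Peccati and Schulte \cite{LPS} for Poisson input, and the bound of Lachi\`eze-Rey and Peccati \cite{LRP} for binomial input. Applying them takes a stabilization radius with exponential tails, moment estimates in the presence of inserted points, and, for binomial input, a case analysis over recombinations of three samples. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} developed this scheme into a theorem on general stabilizing scores, which again rests on \cite{LPS} and \cite{LRP}. For Poisson input the general bounds have since been streamlined, notably in \cite{LRPY} and by Trauthwein and Yukich \cite{TY}, still by means of Malliavin calculus. The proof given here uses none of these results. It needs no stabilization radius and no analysis on Poisson space, and one argument serves for both inputs.

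We now list the hypotheses, which are those of \cite{GJL}. Fix a bounded measurable window $\X\subseteq\RR^d$. We require that, for some $\mathcal D<\infty$ and all distinct $x,y\in\X$,
\begin{align}\label{eq:S}
S(x,y)=S(y,x),\quad \{x,y\}\subseteq\overline{S(x,y)}\setminus S(x,y),\quad \diam S(x,y)\le\mathcal D\norm{x-y}.
\end{align}
So that $L$ defines a random variable, $\psi$ and the set $\{(x,y,z):z\in S(x,y)\}$ are understood to be measurable.

\begin{assumption}[Scaled ball condition]\label{as:ball}
There is a $\delta>0$ such that, whenever $x,y\in\X$ are distinct, some ball of radius $\delta\norm{x-y}$ lies inside $S(x,y)\cap\X$.
\end{assumption}

\begin{assumption}\label{as:input}
The probability measure $\lambda$ vanishes outside $\X$, and on $\X$ has a Lebesgue density with values in $[c_\lambda,b_\lambda]\subseteq(0,\infty)$. The input $\eta_t$ is a Poisson process with intensity $t\lambda$ or, for integer $t$, a binomial process of $t$ independent points with law $\lambda$.
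\end{assumption}

The last assumption involves the growth exponent $\alpha\ge0$ of the weight.

\begin{assumption}\label{as:var}
For some $v_\alpha>0$ and every $t\ge1$, we have $\var L(\eta_t)\ge v_\alpha t^{1-2\alpha/d}$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:S} and Assumptions~\ref{as:ball} and \ref{as:input} hold, and that $|\psi(x,y)|\le C_\psi\norm{x-y}^\alpha$ for some $C_\psi>0$ and $\alpha\ge0$. Let $F_t=L(\eta_t)$. There is a constant $C$, depending only on $d,\mathcal D,\delta,c_\lambda,b_\lambda,\alpha$ and $C_\psi$, such that
\begin{align}\label{eq:main}
d(\widetilde F_t,N)\le\frac{C\,t^{1/2-2\alpha/d}}{\var F_t}\qmq{whenever $t\ge1$ and $\var F_t>0$.}
\end{align}
In particular, under Assumption~\ref{as:var},
\[
d(\widetilde F_t,N)\le Cv_\alpha^{-1}t^{-1/2}\qmq{for all $t\ge1$.}
\]
\end{theorem}

By \eqref{eq:main}, the variance bound is needed only at the value of $t$ in question. This is useful for binomial input, where $F_1=0$. In what follows, $C$ may change from line to line but depends only on the parameters listed in the theorem, and $|\mu|$ is the cardinality of a finite set $\mu$.

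The proof begins by writing either input as a union of $\lceil t\rceil$ independent blocks. Stein's method leads us to compare many graphs, obtained by resampling or deleting blocks. Apart from two blocks, each of their vertex sets includes one of two fixed half-samples. All their edges therefore belong to a single family of `candidate' pairs, whose forbidden regions nearly miss a half-sample, and long candidates are rare. In Section~\ref{sec:matrix} we use the candidates to build a symmetric matrix that bounds the interaction of any two blocks, and we estimate its row sums. In Section~\ref{sec:BE} we show that these row sums control the distance to the normal.

Several ideas are borrowed. The covariance identity \eqref{eq:cov} is Chatterjee's \cite{Cha08}, taken along one fixed ordering of the coordinates; see also \cite{CR}. His Wasserstein bound in terms of interaction graphs \cite[Theorem~2.5]{Cha08}, which also uses the Efron--Stein inequality, is the model for Proposition~\ref{prop:normal}. The monotonicity argument that controls the remainder in Stein's method is due to Shao and Zhang \cite{SZ19}, who applied it to functions of independent variables in \cite{SZ25}; related bounds appear in \cite{Dob}. Thus Steps~1 and~2 in Section~\ref{sec:BE} are known in substance, and are written out to keep the proof complete. That long edges are rare because they require large vacant sets is also the geometric principle behind \cite{GJL}. What we add is the single family of candidates and the reduction to row sums in Step~3, which together replace the stabilization and recombination estimates.

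To close the introduction, we check that Corollary~\ref{cor:examples} follows from Theorem~\ref{thm:main}. Both \eqref{eq:gabriel} and \eqref{eq:rng} satisfy \eqref{eq:S} with $\mathcal D=2$. For distinct $x,y\in B(0,1)$, set $w=(x+y)/2$ and $\rho=\norm{x-y}/4$. The ball $B^o((1-\rho)w,\rho)$ lies in $B(0,1)$ and in the region \eqref{eq:gabriel}, which is a subset of \eqref{eq:rng}. Hence Assumption~\ref{as:ball} holds for any $\delta<1/4$.

\section{Matrix of interactions}\label{sec:matrix}

In this section we define interaction matrices, construct one for $L$ in Lemma~\ref{lem:matrix}, and bound its row sums in Proposition~\ref{prop:rows}.

Let $\xi=(\xi_1,\dots,\xi_n)$ be a vector of independent finite point processes, called \emph{blocks}, and let $\xi'$ be an independent copy of $\xi$. Resampling the $i$th block, or the first $i$ blocks, gives
\[
\xi^{(i)}=(\xi_1,\dots,\xi_{i-1},\xi_i',\xi_{i+1},\dots,\xi_n)\qmq{and}
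\xi^{[i]}=(\xi_1',\dots,\xi_i',\xi_{i+1},\dots,\xi_n),
\]
so that $\xi^{[0]}=\xi$ and $\xi^{[n]}=\xi'$. For a real measurable function $f$ of $n$ finite sets, put
\[
\Delta_i=f(\xi)-f(\xi^{(i)})\qmq{and}\Gamma_i=f(\xi^{[i-1]})-f(\xi^{[i]}).
\]
A superscript $j$ will mean that an object is recomputed with both $\xi_j$ and $\xi_j'$ replaced by $\emptyset$. Thus $\Delta_i^j$ and $\Gamma_i^j$ do not depend on $(\xi_j,\xi_j')$, and $\Delta_i^i=\Gamma_i^i=0$.

\begin{definition}\label{df:matrix}
An \emph{interaction matrix} for $f$ is a symmetric random $n\times n$ matrix $M$ such that, almost surely,
\begin{align}\label{eq:interaction}
|\Delta_i-\Delta_i^j|\le M_{ij}\qmq{and}|\Gamma_i-\Gamma_i^j|\le M_{ij}
\end{align}
for all $i$ and $j$, including $i=j$. We write $s_i=\sum_jM_{ij}$ for its row sums.
\end{definition}

For the rest of the section, adopt the hypotheses of Theorem~\ref{thm:main} other than Assumption~\ref{as:var}. Fix $t\ge1$, and set
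\begin{align}\label{eq:f}
n=\lceil t\rceil\qmq{and}f(u_1,\dots,u_n)=L(u_1\cup\dots\cup u_n).
\end{align}
For binomial input let each block be a single point with law $\lambda$, and for Poisson input let it be a Poisson process with intensity $(t/n)\lambda$. Either way, $f(\xi)$ has the law of $F_t$. Moreover, as $1-\exp(-a)\ge a/2$ for $a\in[0,1]$,
\begin{align}\label{eq:hit}
\P(\xi_k\cap A\neq\emptyset)\ge\frac{t\lambda(A)}{2n}\qmq{for every measurable set $A$.}
\end{align}
Let $Z_k=\xi_k\cup\xi_k'$ and $Z=Z_1\cup\dots\cup Z_n$. Since $\lambda$ has no atoms, these unions are almost surely disjoint.

For a pair $e=\{x,y\}$ of distinct points of $\X$, abbreviate $S(x,y)$, $\psi(x,y)$ and $\norm{x-y}$ to $S(e)$, $\psi(e)$ and $\norm e$. Whether $e$ is an edge depends only on the points in $K(e)=e\cup S(e)$. By \eqref{eq:S} we have $K(e)\subseteq\overline{S(e)}$, and so
\begin{align}\label{eq:diam}
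\diam K(e)\le\mathcal D\norm e.
\end{align}
Say that $e$ \emph{touches} the index $k$ if $K(e)\cap Z_k\neq\emptyset$. The two \emph{half-samples} are the families of blocks
\[
(\xi_k)_{k>n/2}\qmq{and}(\xi_k')_{k\le n/2}.
\]
Call $e$ a \emph{candidate} if there is a half-sample of which at most two blocks meet $S(e)$.

\begin{lemma}\label{lem:matrix}
An interaction matrix for the function $f$ in \eqref{eq:f} is given by
\[
M_{ij}=2\sum_{e\subseteq Z}|\psi(e)|\,\1(\text{$e$ is a candidate touching both $i$ and $j$}).
\]
\end{lemma}

\begin{proof}
Symmetry is clear. Let $I_e(u)$ indicate that $e$ is an edge of the graph on $u_1\cup\dots\cup u_n$. Both $\Delta_i-\Delta_i^j$ and $\Gamma_i-\Gamma_i^j$ have the form
\[
\sum_{e\subseteq Z}\psi(e)\bigl[I_e(u)-I_e(v)-I_e(u^j)+I_e(v^j)\bigr],
\]
with $(u,v)=(\xi,\xi^{(i)})$ and $(u,v)=(\xi^{[i-1]},\xi^{[i]})$, respectively. The bracket has absolute value at most $2$. If $e$ does not touch $i$ it vanishes, because $u$ and $v$ differ only in entry $i$, and so $I_e(u)=I_e(v)$ and $I_e(u^j)=I_e(v^j)$. If $e$ does not touch $j$ it vanishes because $I_e(u)=I_e(u^j)$ and $I_e(v)=I_e(v^j)$.

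Finally, suppose that $e$ is not a candidate. Every $\xi^{[k]}$ includes a whole half-sample, the first if $k\le n/2$ and the second otherwise, so at least three of its entries meet $S(e)$. Each of $u,v,u^j,v^j$ differs from some $\xi^{[k]}$ in at most two entries, and therefore has an entry meeting $S(e)$. All four indicators are then zero.
\end{proof}

Next we show that a long pair is unlikely to be a candidate, even when a few blocks are known. Let $\pi_d$ be the volume of the unit ball, and put $\kappa=c_\lambda\pi_d\delta^d/8$.

\begin{lemma}\label{lem:rare}
Let $J\subseteq\{1,\dots,n\}$ with $|J|\le3$. Given any values of $(\xi_k,\xi_k')_{k\in J}$, a fixed pair $e\subseteq\X$ is a candidate with conditional probability at most $60\exp(-\kappa t\norm e^d)$.
\end{lemma}

\begin{proof}
Let $p=\P(\xi_1\cap S(e)\neq\emptyset)$. By \eqref{eq:hit} and Assumptions~\ref{as:ball} and \ref{as:input},
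\[
np\ge t\lambda(S(e))/2\ge4\kappa t\norm e^d.
\]
A given half-sample has $\ell\ge n/2-4$ blocks with index outside $J$, and the number $Y$ of these that meet $S(e)$ is binomial with parameters $\ell$ and $p$. By Markov's inequality,
\[
\P(Y\le2)\le4\,\E\,2^{-Y}=4(1-p/2)^\ell\le4\exp(2-np/4)\le30\exp(-\kappa t\norm e^d).
\]
Now add the bounds for the two half-samples.
\end{proof}

\begin{proposition}\label{prop:rows}
The row sums of the matrix in Lemma~\ref{lem:matrix} satisfy $\E s_i^4\le Ct^{-4\alpha/d}$.
\end{proposition}

\begin{proof}
For $z\in\X$ and an integer $r\ge1$, let $B_{z,r}=B(z,\mathcal Drt^{-1/d})$ and $Q_{z,r}=|Z\cap B_{z,r}|$. Let $V_{z,r}$ count the candidates $e\subseteq Z\cap B_{z,r}$ with $\norm e>(r-1)t^{-1/d}$.

Suppose a candidate $e\subseteq Z$ touches $i$. Choose $z\in K(e)\cap Z_i$ and let $r=\lceil t^{1/d}\norm e\rceil$. Then $K(e)\subseteq B_{z,r}$ by \eqref{eq:diam}, so $e$ is counted by $V_{z,r}$ and touches at most $Q_{z,r}$ indices. Since also $|\psi(e)|\le C_\psi r^\alpha t^{-\alpha/d}$, we obtain
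\begin{align}\label{eq:rowsum}
t^{\alpha/d}s_i\le2C_\psi\sum_{z\in Z_i}\sum_{r\ge1}r^\alpha Q_{z,r}V_{z,r}.
\end{align}

Write $\E_i$ for expectation given $(\xi_i,\xi_i')$. Fix $z\in Z_i$ and $r\ge1$, drop them from the notation, and put $q=|Z_i|r^d\ge1$. The count $Q$ is at most $|Z_i|+|(Z\setminus Z_i)\cap B|$. The second term is conditionally binomial or Poisson, with mean at most $2t\lambda(B)\le Cr^d$. The factorial moments of such a variable are at most the corresponding powers of its mean, so
\begin{align}\label{eq:Q}
\E_iQ^k\le Cq^k\qmq{for $1\le k\le22$.}
\end{align}
To bound $\E_iV$, sort the pairs $\{x,y\}$ by the indices $a,b$ for which $x\in Z_a$ and $y\in Z_b$. For each $a$ and $b$, not necessarily distinct, condition on the blocks with index in $J=\{i,a,b\}$ and apply Lemma~\ref{lem:rare}. As $\sum_{a,b}|Z_a\cap B|\,|Z_b\cap B|=Q^2$, this gives
\begin{align}\label{eq:V}
\E_iV\le60\exp\bigl(-\kappa(r-1)^d\bigr)\,\E_iQ^2.
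\end{align}
Now $V\le Q^2$, so $(QV)^4\le Q^{11}V^{1/2}$. The Cauchy--Schwarz inequality, \eqref{eq:Q} and \eqref{eq:V} yield
\[
\E_i(QV)^4\le(\E_iQ^{22})^{1/2}(\E_iV)^{1/2}\le Cq^{12}\exp\bigl(-\kappa(r-1)^d/2\bigr).
\]
Applying Minkowski's inequality in \eqref{eq:rowsum},
\[
t^{\alpha/d}(\E_is_i^4)^{1/4}\le C|Z_i|^4\sum_{r\ge1}r^{\alpha+3d}\exp\bigl(-\kappa(r-1)^d/8\bigr)\le C|Z_i|^4.
\]
The variable $|Z_i|$ either equals $2$ or is Poisson with mean at most $2$. Hence $\E|Z_i|^{16}\le C$, and the claim follows.
\end{proof}

\section{Functionals with small row sums obey a Berry--Esseen bound}\label{sec:BE}

We return to the general setting of Definition~\ref{df:matrix}.

\begin{proposition}\label{prop:normal}
Let $F=f(\xi)$ satisfy $\E F^4<\infty$ and $\var F>0$, and let $s_1,\dots,s_n$ be the row sums of an interaction matrix for $f$. Then
\[
d(\widetilde F,N)\le\frac5{\var F}\Bigl(\sum_{i=1}^n\E s_i^4\Bigr)^{1/2}.
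\]
\end{proposition}

Before proving the proposition, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\E F_t^4<\infty$, since $|F_t|\le C_\psi(\diam\X)^\alpha|\eta_t|^2$. Apply Proposition~\ref{prop:normal} to the function \eqref{eq:f} and the matrix of Lemma~\ref{lem:matrix}. As $n\le2t$, Proposition~\ref{prop:rows} gives $\sum_i\E s_i^4\le Ct^{1-4\alpha/d}$, which proves \eqref{eq:main}. Inserting Assumption~\ref{as:var} gives the last assertion.
\end{proof}

The proof of Proposition~\ref{prop:normal} uses two textbook facts. The first is the Efron--Stein inequality \cite[Theorem~3.1]{BLM}. If $T$ is a square integrable function of $n$ independent random elements, and $T^j$ is any measurable function of all but the $j$th, then
\begin{align}\label{eq:ES}
\var T\le\sum_{j=1}^n\E(T-T^j)^2.
\end{align}
The second concerns Stein's equation \cite[Lemmas~2.2--2.4]{CGS}. If $h$ is $1$-Lipschitz or is the indicator of $(-\infty,z]$, there is a Lipschitz function $g$ with $|g'|\le1$ and
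\begin{align}\label{eq:stein}
g'(w)-wg(w)=h(w)-\E h(N)\qmq{for all $w\in\RR$.}
\end{align}
For Lipschitz $h$, the derivative $g'$ is $2$-Lipschitz. For the indicator, $g'(z)$ is defined by \eqref{eq:stein}, and $wg(w)$ is nondecreasing in $w$ with $|wg(w)|\le1$.

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
After centering $f$ and dividing $f$ and $M$ by $\sqrt{\var F}$, we may assume that $W=f(\xi)$ has mean $0$ and variance $1$. Let $W_i=f(\xi^{(i)})=W-\Delta_i$, and define
\[
T=\frac12\sum_i\Gamma_i\Delta_i\qmq{and}U=\frac12\sum_i|\Gamma_i|\Delta_i.
\]
Every $\xi^{(i)}$ and $\xi^{[i]}$ has the law of $\xi$, so $\Gamma_i$ and $\Delta_i$ have finite fourth moments, and $T$ and $U$ are square integrable.

\step{1}{$\E T=1$ and $\E U=0$.}
Swapping $\xi_i$ with $\xi_i'$ preserves the law of $(\xi,\xi')$, exchanges $W$ with $W_i$, and reverses the signs of $\Gamma_i$ and $\Delta_i$. Hence, if $Y$ is either $\Gamma_i$ or $|\Gamma_i|\Delta_i$, and $\varphi$ is measurable with at most linear growth, then
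\begin{align}\label{eq:swap}
\E\bigl[Y(\varphi(W)-\varphi(W_i))\bigr]=2\,\E[Y\varphi(W)].
\end{align}
Taking $\varphi=1$ shows that $\E U=0$. Next, $\sum_i\Gamma_i=W-f(\xi')$, where $f(\xi')$ is centered and independent of $W$. Summing \eqref{eq:swap} with $Y=\Gamma_i$ therefore gives
\begin{align}\label{eq:cov}
\E[W\varphi(W)]=\frac12\sum_i\E\bigl[\Gamma_i(\varphi(W)-\varphi(W_i))\bigr],
\end{align}
and the choice $\varphi(w)=w$ shows that $\E T=1$.

\step{2}{$d(W,N)\le\sqrt{\var T}+4\sqrt{\var U}$.}
Let $h$ and $g$ be as in \eqref{eq:stein}. Put $m(w)=2w$ if $h$ is Lipschitz, and $m(w)=wg(w)-h(w)$ if $h$ is an indicator. In both cases $m$ is nondecreasing, $\E m(W)^2\le4$, and
\[
|g'(a)-g'(b)|\le|m(a)-m(b)|\qmq{for all $a,b\in\RR$.}
\]
For the indicator, the last inequality follows from \eqref{eq:stein} because $wg(w)$ and $-h(w)$ are both nondecreasing. By the monotonicity of $m$, the remainder
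\[
R_i=g(W)-g(W_i)-\Delta_ig'(W)=\int_{W_i}^W\bigl(g'(w)-g'(W)\bigr)\,dw
\]
then satisfies
\[
|R_i|\le|\Delta_i|\,|m(W)-m(W_i)|=\Delta_i\bigl(m(W)-m(W_i)\bigr).
\]
Use \eqref{eq:stein} and \eqref{eq:cov} with $\varphi=g$, then this bound, and then \eqref{eq:swap} with $\varphi=m$, to get
\begin{align*}
|\E h(W)-\E h(N)|
&=\Bigl|\E\bigl[(1-T)g'(W)\bigr]-\frac12\sum_i\E[\Gamma_iR_i]\Bigr|\\
&\le\E|1-T|+\frac12\sum_i\E\bigl[|\Gamma_i|\Delta_i(m(W)-m(W_i))\bigr]\\
&=\E|1-T|+2\,\E[Um(W)].
\end{align*}
Step~1 and the Cauchy--Schwarz inequality complete this step.

\step{3}{Both $\var T$ and $\var U$ are at most $\sum_i\E s_i^4$.}
The case $j=i$ of \eqref{eq:interaction} says that $|\Delta_i|$ and $|\Gamma_i|$ are at most $M_{ii}\le s_i$. Also $|\Gamma_i^j|\le s_i$, since this quantity is zero for $j=i$ and is at most $M_{ii}+M_{ij}$ otherwise. Consequently
\[
|\Gamma_i\Delta_i-\Gamma_i^j\Delta_i^j|\le|\Gamma_i-\Gamma_i^j|\,|\Delta_i|+|\Gamma_i^j|\,|\Delta_i-\Delta_i^j|\le2M_{ij}s_i,
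\]
and the same holds with $|\Gamma_i|$ and $|\Gamma_i^j|$ in place of $\Gamma_i$ and $\Gamma_i^j$. Thus $|T-T^j|$ and $|U-U^j|$ are both at most $\sum_iM_{ij}s_i$. Because $M$ is symmetric, its $j$th column sums to $s_j$. The Cauchy--Schwarz and arithmetic--geometric mean inequalities now give
\[
\sum_j\Bigl(\sum_iM_{ij}s_i\Bigr)^2\le\sum_{i,j}M_{ij}\,s_js_i^2\le\sum_{i,j}M_{ij}\,\frac{s_j^3+2s_i^3}3=\sum_is_i^4.
\]
The claim follows from \eqref{eq:ES}, applied to $T$ and to $U$ as functions of the independent pairs $(\xi_j,\xi_j')$.

\medskip
Steps~2 and~3 together prove the proposition.
\end{proof}

\begin{remark}
The scaled ball condition and the density bounds entered only through the volume estimates
\[
\lambda(S(x,y))\ge c\norm{x-y}^d\qmq{and}\lambda(B(z,r))\le br^d,
\]
for constants $b,c>0$. Theorem~\ref{thm:main} therefore holds with these weaker conditions in their place, and with $C$ depending on $b$ and $c$ instead of $\delta,c_\lambda,b_\lambda$. In particular, the forbidden regions may have empty interior.
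\end{remark}

\end{document}
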